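# Compacton formation and arrested interfaces under Allen–Cahn dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Allen–Cahn equation generated by a Landau functional whose stiffness vanishes at the pure phases like $u^\alpha$ and $(1-u)^\beta$. On an interval, we prove that Neumann solutions with values between the phases converge, and that slowly varying data produce a prescribed number of compactons. The limiting fronts are compactons for all data if and only if $\min(\alpha,\beta)\le2$. In higher dimension the same threshold governs curved interfaces. Below it we obtain mean curvature flow or a one-sided version of it. At the threshold, interfaces move by the square root of the mean curvature in logarithmic time. Above it they are pinned forever.

## 1. Introduction

A two-phase system can be described by a field $u(x,t)$ that equals $0$ in one phase and $1$ in the other. Its simplest dissipative evolution is the $L^2$ gradient flow of the Landau functional

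$$H(u)=\int\Big[\tfrac12\varepsilon(u)|\nabla u|^2+W(u)\Big]dx,$$

where $W$ is a double well and $\varepsilon$ is the stiffness. This flow reads

$$u_t=\varepsilon(u)\Delta u+\tfrac12\varepsilon'(u)|\nabla u|^2-W'(u).\tag{1}$$

For constant $\varepsilon$ it is the Allen–Cahn equation [1]. In that case alternating profiles on an interval are unstable, and in higher dimension interfaces move by mean curvature [2].

If $\varepsilon$ vanishes at the pure phases, there are stationary connections of finite width, called compactons. They occur in models of glass-like relaxation [3] and of bubbles in a capillary tube [4]. Cirillo, Ianiro and Sciarra [5] described the stationary solutions of (1) on an interval. For the stiffness of [4], their simulations showed that the dynamics can create alternating compactons, with either Dirichlet or Neumann conditions.

The rigorous results on the dynamics that we know concern other situations. Buttà, Cirillo and Sciarra [6] proved the stability of fronts of (1) when $\varepsilon$ is bounded away from zero. For the related equation $u_t=(D(u)u_x)_x-W'(u)$, Folino, López Ríos and Plaza [7] constructed compactons and proved slow motion estimates with degenerate $D$. The layer dynamics for positive $D$ is derived in [8]. In higher dimension, that equation leads to mean curvature flow when $D$ is positive [9].

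We prove three results for the degenerate equation (1).

- On an interval, Neumann solutions converge to a single stationary state, although the equilibria form continua. The limiting fronts are always compactons exactly when $\min(\alpha,\beta)\le2$ (Theorem 1).
- Slowly varying data that cross $1/2$ exactly $N$ times converge to exactly $N$ compactons, under either boundary condition (Theorem 2). This proves the formation of alternating profiles observed in [5].
- In dimension $n\ge2$ we identify the motion of interfaces of size $R\gg1$, globally in time and past singularities (Theorem 3). For $\varepsilon=u^2(1-u)^2$ the velocity is proportional to the square root of the curvature, in the time variable $R^{-3/2}\log t$.

We use the zero number and reflection arguments of [10–12], barriers in the spirit of Fife and McLeod [13], and the geometric method of Barles and Souganidis [14]. The exponent $2$ is related to the known fact that supports do not expand for $v_t=v\Delta v$ [15, 16]. Our solutions never reach the pure phases in the interior, so that fact does not apply directly. We must instead quantify how the exponentially small field ahead of an interface slows it down. The two main new tools are a gradient estimate (Lemma 5) and a time-dependent boundary layer (Lemma 6).

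The paper is organized as follows. Section 2 introduces the stationary profiles and four estimates near a pure phase. Section 3 treats the interval and Section 4 treats curved interfaces. Section 5 contains the conclusions. The barriers are computed in the appendices.

## 2. Compactons

We assume

$$W(u)=\tfrac12u^2(1-u)^2,\qquad \varepsilon(u)=\Gamma(u)\,u^\alpha(1-u)^\beta,\qquad \alpha,\beta>0,$$

with $\Gamma$ smooth and positive on $[0,1]$. A constant in front of $W$ can be removed by rescaling time. The stiffness of [4, 5] has constant $\Gamma$ and $\alpha,\beta=2\mp\frac12\cos\vartheta$, where $\vartheta$ is the contact angle.

The map $u\mapsto1-u$ exchanges $\alpha$ and $\beta$, so every statement about phase $0$ has a counterpart for phase $1$. The letters $C,c'$ denote positive constants that may change from line to line.

### 2.1 Two changes of variable

Put $\sigma=\sqrt\varepsilon$, $\sigma_0=\sqrt{\Gamma(0)}$ and $P_0(u)=u(1-u)=\sqrt{2W}$. Define

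$$v=\Phi(u)=\int_0^u\sigma,\qquad z=\int_0^u\frac{\sigma}{P_0}.$$

The first variable, also used in [6], ranges in $(0,\ell)$ with $\ell=\Phi(1)$. The second ranges in $(0,\delta)$ with $\delta=\int_0^1\sigma/P_0<\infty$. Equation (1) is equivalent to each of

$$\mathcal Mv:=v_t-\varepsilon\Delta v+f(v)=0,\qquad f=\sigma W',\tag{2}$$

$$z_t=\varepsilon\Delta z+B(z)\,(|\nabla z|^2-1),\qquad B=\sigma\,(1-2u).\tag{3}$$

Here $\varepsilon$ is regarded as a function of the unknown. The function $f$ is Lipschitz, since $df/dv=W''+W'\sigma'/\sigma$ is bounded. As $u\to0$,

$$f\sim\big(1+\tfrac\alpha2\big)v,\quad \varepsilon\asymp v^{2\alpha/(\alpha+2)},\quad B\sim\tfrac\alpha2z,\quad \varepsilon\asymp z^2\asymp u^\alpha .\tag{4}$$

If $\alpha=2$, then $v\asymp u^2$ and $\varepsilon\sim2\sigma_0v$.

Let $u_0$ be continuous and periodic on $\mathbb R^n$, with values in $(0,1)$. Comparison with spatially constant functions gives

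$$u\ge e^{-t}\min u_0,\qquad 1-u\ge e^{-t}\min(1-u_0).\tag{5}$$

Hence (1) is uniformly parabolic on bounded time intervals, and it has a unique global classical solution [17].

An *upper barrier* is a continuous, piecewise smooth function that is a strict supersolution at all values the solution can take. At a junction between pieces it must be $C^1$ or have a concave corner. A solution that is strictly below an upper barrier on a parabolic boundary stays below it, because a first contact is impossible. Lower barriers are defined symmetrically.

### 2.2 Stationary profiles

In dimension one, the quantity

$$\xi=\tfrac12\varepsilon(u)u_x^2-W(u)$$

is a constant $E$ along a stationary solution with values in $(0,1)$. As shown in [5], for $E<0$ the solution is periodic or equal to $1/2$. For $E\ge0$ it is a strictly monotone *front* joining the pure phases, of width $\int_0^1\sigma/\sqrt{2(W+E)}$.

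The front with $E=0$ is the *compacton*. It has width $\delta$ and satisfies $|z_x|=1$. Fronts with $E>0$ are narrower, and we call them *compressed*.

A *train* is a continuous function made of finitely many fronts and of intervals on which it equals $0$ or $1$. The maximal such intervals of positive length are its *plateaus*.

### 2.3 Persistence of a pure phase

The following lemmas hold in every dimension and are proved in Appendix A. We write $B_r$ for a ball of radius $r$, centred at the origin after a translation.

**Lemma 1 (generation).** Given $\gamma,\eta>0$, there are $T,L$ such that $u(\cdot,0)\le\frac12-\gamma$ on $B_L$ implies $u(0,T)\le\eta$.

**Lemma 2 (decay).** For each $\theta\in(0,1)$ there is $\eta>0$ such that $u\le\eta$ on $B_1\times[t_1,t_2]$ implies $u(0,t)\le e^{-\theta(t-t_1)}$ on $[t_1,t_2]$.

**Lemma 3 (plateaus).** There are $h_0,K,\mu>0$ with the following property. Suppose $0<h\le h_0$ and $z(x,0)\le h+(|x|-r)_+$ for all $x$. Then

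$$z(x,t)\le2he^{-\mu t}\qquad\text{for }|x|\le r-Kh-K(n-1)t/r,$$

as long as this radius is at least $r/2$.

The hypothesis holds, in particular, if $z(\cdot,0)\le h$ on $B_{r+\delta}$. For $n=1$ the conclusion holds for all times.

**Lemma 4 (pinning).** Let $\alpha>2$ and $0<r'<r$. There is $\eta>0$ such that $u(\cdot,0)\le\eta$ on $B_r$ implies $u\le Ce^{-c't}$ on $B_{r'}$ for all $t\ge0$.

## 3. Approaching compactons

We consider two problems on $[a,b]$, both with continuous data.

- **(N):** $u_x(a)=u_x(b)=0$, and the datum takes values in $(0,1)$. We extend the solution evenly and periodically to the line.
- **(D):** $u(a)=0$ and $u(b)=1$, and the datum takes values in $(0,1)$ in the interior.

A datum is *gentle* if its $z$-variable is $1$-Lipschitz, that is, if it is nowhere steeper than the compacton. We treat (D) for gentle data. Its solutions are understood as limits of the nondegenerate problems in Section 3.1.

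**Theorem 1.**

(a) Every solution of (N) converges uniformly as $t\to\infty$. The limit is either a smooth stationary solution with values in $(0,1)$ or a train.

(b) If $\min(\alpha,\beta)\le2$, every front of the limit is a compacton. If $\min(\alpha,\beta)>2$, there is a nonempty open set of data whose limits contain a compressed front.

(c) For gentle data and all $\alpha,\beta$, the solutions of (N) and (D) converge uniformly, and every front of the limit is a compacton. Under (D) the limit is a train.

**Theorem 2.** Let $u_0$ be a datum for (N) or (D) on $[0,1]$ whose $z$-variable is Lipschitz. Suppose that $u_0-\frac12$ has exactly $N\ge1$ zeros $0<y_1<\dots<y_N<1$ and changes sign at each. For large $R$, the solution on $[0,R]$ with datum $u_0(x/R)$ converges uniformly to a train of exactly $N$ compactons. The $j$-th compacton lies within $o(R)$ of $Ry_j$.

### 3.1 Gradient estimates

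We first show that gentleness is preserved under (N). Suppose that

$$z(x,t)-z(x',t)-|x-x'|-\gamma(1+t),\qquad\gamma>0,$$

reaches zero for a first time. There $x\ne x'$, both slopes equal $1$ or both equal $-1$, and $z_{xx}(x)\le0\le z_{xx}(x')$. By (3), $z_t(x)\le0\le z_t(x')$. The time derivative of the expression is therefore negative, a contradiction.

For (D), replace the initial $z$ by $\delta/k+(1-2/k)z$ and keep its boundary values fixed in time. This problem is nondegenerate. Affine functions of slope $\pm1$ solve (3), and comparison with them excludes boundary points from the preceding argument. Hence $|z_x|\le1$.

It follows that $H\le(b-a)/16$. The identity $dH/dt=-\int u_t^2$ then bounds $\int_0^\infty\!\int u_t^2$, so the approximations are equicontinuous. On each $[a',b']\subset(a,b)$, the function

$$\gamma e^{-Kt}\sin\frac{\pi(x-a')}{b'-a'}$$

is a lower barrier for (2) when $\gamma$ is small and $K$ is large. The same bound applies to $\ell-v$. Thus every limit as $k\to\infty$ is a classical solution in the interior, with values in $(0,1)$. It satisfies (D), $|z_x|\le1$, and the dissipation bound.

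The next lemma is an asymptotic form of Modica's inequality [18], valid for arbitrary data.

**Lemma 5.** If $\min(\alpha,\beta)\le2$, every solution of (N) satisfies $\limsup_{t\to\infty}\max_x\xi\le0$.

*Proof.* We may assume $\alpha\le2$. Where $u_x\ne0$, use $u$ as the space coordinate and write $\xi=\Xi(u,t)$. Since $\xi_x=u_tu_x$, we have $u_t=\Xi_u$. Moreover,

$$\xi_t=v_x(\sigma u_t)_x-W'u_t,\qquad \xi_t=\Xi_t+\Xi_u^2.$$

Therefore

$$\Xi_t=\frac{2(W+\Xi)}{\sigma}(\sigma\Xi_u)_u-W'\Xi_u-\Xi_u^2 .\tag{6}$$

Fix $E_0>0$ and put

$$K=\frac{\max|W'|}{E_0},\qquad j(u)=\gamma(1-u)^{1+\beta/2}e^{-Ku},\qquad g(u)=\int_u^1\frac j\sigma .$$

Since $\alpha\le2$, we have $g\le C\gamma|\log u|$. By (5) we can fix $\gamma>0$ so small that $g(u(x,t))\le E_0t$ for $t\ge1$. Also $j'<0$, and for some $c>0$,

$$2E_0j'+|W'|j\le-\frac{2E_0j}{1-u}\le-2c\sigma.$$

Take $E_1>\max_x\xi(x,1)_+$ and set

$$\bar\Xi(u,t)=2E_0+E_1t^{-c/E_1}-g(u)/t .$$

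Along the solution, $\bar\Xi>E_0$ and $\bar\Xi_t\ge-c/t$ for $t\ge1$. At $t=1$ we have $\xi<\bar\Xi$.

At a first contact $\xi>0$, so $u_x\ne0$ and (6) applies. Using $\sigma\bar\Xi_u=j/t$, we obtain

$$-\frac ct\le\bar\Xi_t\le\Xi_t\le\frac{2E_0j'+|W'|j}{\sigma t}\le-\frac{2c}t,$$

which is impossible. Hence $\limsup\max\xi\le2E_0$, and $E_0$ is arbitrary. ∎

### 3.2 Convergence

We use Angenent's theorem [10]. A nontrivial solution of a linear parabolic equation with smooth coefficients on a circle has finitely many zeros at positive times. Their number is nonincreasing, and it drops strictly whenever a multiple zero occurs. The theorem applies to the difference of two solutions of (2).

*Proof of Theorem 1.* **Step 1: the limit set.** For $t\ge1$ the energy bounds $v$ in $H^1$, and $\int_1^\infty\!\int u_t^2<\infty$. The set $\omega$ of uniform limit points is therefore nonempty, compact and connected.

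If $u(\cdot,t_k)\to\phi$, the dissipation bound gives $u(\cdot,t_k+t)\to\phi$ uniformly for $|t|\le1$. By parabolic regularity, the convergence is locally $C^2$ on $\{0<\phi<1\}$, and $\phi$ is stationary there.

Consider a component of this set. If $E<0$ on it, then $\phi$ stays away from $0$ and $1$, so the component is all of $[a,b]$. This cannot happen under (D). If $E\ge0$, then $\phi_x\ne0$, so the component contains no Neumann endpoint and is a complete front. By uniform continuity there are finitely many fronts.

Thus $\phi$ is either a smooth solution with values in $(0,1)$ or a train. If $\min(\alpha,\beta)\le2$ or the datum is gentle, Section 3.1 shows that every front has $E=0$.

**Step 2: the boundary value.** Under (N), $u(a,t)$ converges, by the argument of [11]. Otherwise $u(a,t_k)=c\in(0,1)$ along some sequence $t_k\to\infty$. A corresponding limit $\phi$ has $E=-W(c)<0$, so it is a smooth solution of (N). The difference $u-\phi$ has a multiple zero at every $(a,t_k)$. Hence it eventually vanishes identically, a contradiction.

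If the limit of $u(a,t)$ lies in $(0,1)$, it determines $\phi$ uniquely and we are done. In all other cases $\omega$ consists of trains with the same value at $a$.

**Step 3: plateaus do not move.** Let $\phi\in\omega$ vanish on a plateau $I$.

Suppose first that all fronts in $\omega$ are compactons. Then the $z$-variable of $\phi$ is at most $\operatorname{dist}(x,I)$. We can apply Lemma 3 from a time $t_k$, with $h$ arbitrarily small. It follows that every element of $\omega$ vanishes on $I$.

Otherwise $\alpha,\beta>2$, and Lemma 4 gives the same conclusion. The argument also applies to phase $1$. Hence all elements of $\omega$ have the same plateaus.

If all fronts are compactons, the intervals left by the plateaus are tiled by alternating fronts of width $\delta$. This determines $\phi$, and convergence follows.

**Step 4: compressed fronts.** It remains to treat (N) with $\alpha,\beta>2$. The number of fronts is locally constant on $\omega$, hence constant. A front is determined continuously by its crossings of $1/4$ and $3/4$, so its endpoints are continuous functions on $\omega$. By Step 3, only a common endpoint of two adjacent fronts can vary.

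If such an endpoint varies, it fills an interval. Take $\lambda$ in the interior of that interval. There are elements of $\omega$ whose derivatives at $\lambda$ have opposite signs. Hence $u_x(\lambda,t)$ takes both signs at arbitrarily large times.

As in [12], consider $v(\lambda+x,t)-v(\lambda-x,t)$. This function never vanishes identically, and it has a multiple zero at $x=0$ at arbitrarily large times. This contradicts Angenent's theorem. Parts (a) and (c), and the first assertion of (b), are proved.

**Step 5: sharpness.** Let $\alpha,\beta>2$. Choose two disjoint closed intervals inside a window of length less than $\delta$. Take any datum with $u_0<\eta$ on the first and $u_0>1-\eta$ on the second, where $\eta$ is small. By Lemma 4 the limit equals $0$ at the centre of the first and $1$ at the centre of the second. The window therefore contains a compressed front. ∎

*Proof of Theorem 2.* For large $R$ the datum is gentle, so Theorem 1(c) applies. Fix a small $\gamma>0$. By Lemmas 1 and 3, for large $R$ the solution converges at each point $R(y_j\pm\gamma)$ to the pure phase on the same side of $1/2$ as $u_0(y_j\pm\gamma)$. The limit is thus a train with a compacton in each of these $N$ windows.

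The number of sign changes of $u-\frac12$ does not increase in time [10]. Under (D), we apply this fact away from the endpoints, near which the sign is fixed because $|z_x|\le1$. Hence there are no further fronts. ∎

## 4. Curved interfaces

Let $n\ge2$, and let $u_0:\mathbb R^n\to(0,1)$ be continuous and periodic. Denote by $u_R$ the solution with datum $u_0(x/R)$, and put $y=x/R$. Define

$$\tau=\int_0^1\sigma P_0,\qquad \nu=\int_0^1\frac{P_0}\sigma,\qquad c_0=\sqrt{2\tau\Gamma(0)},\qquad c_1=\sqrt{2\tau\Gamma(1)} .$$

The constant $\tau$ is the energy of a compacton. The constant $\nu$ is finite exactly when $\alpha,\beta<4$. We write $\kappa_\pm=\max(\pm\kappa,0)$.

For a continuous nondecreasing function $G$ specified below, let $\varphi$ be the periodic viscosity solution of

$$\varphi_s=|\nabla\varphi|\;G\Big(\operatorname{div}\frac{\nabla\varphi}{|\nabla\varphi|}\Big),\qquad \varphi(\cdot,0)=u_0-\tfrac12 .\tag{7}$$

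**Theorem 3.**

(i) *Diffusive scale.* If $\min(\alpha,\beta)<2$ and $\max(\alpha,\beta)<4$, set

$$t=R^2s,\qquad G(\kappa)=\frac\tau\nu\big(\mathbf 1_{\alpha<2}\,\kappa_+-\mathbf 1_{\beta<2}\,\kappa_-\big).$$

(ii) *Logarithmic scale.* If $\min(\alpha,\beta)=2$, set

$$t=\exp(R^{3/2}s),\qquad G(\kappa)=c_0\mathbf 1_{\alpha=2}\sqrt{\kappa_+}-c_1\mathbf 1_{\beta=2}\sqrt{\kappa_-}.$$

In both cases, as $R\to\infty$, $u_R\to1$ locally uniformly in $\{\varphi>0,\ s>0\}$ and $u_R\to0$ locally uniformly in $\{\varphi<0,\ s>0\}$.

(iii) *Arrest.* Let $\alpha>2$ and let $A\subset\{u_0<\frac12\}$ be compact. For large $R$,

$$u_R(Ry,t)\le Ce^{-c't}\qquad\text{for all }y\in A,\ t\ge0.$$

The symmetric statement holds if $\beta>2$. Thus, when $\alpha,\beta>2$, every large pattern persists forever.

For example, consider a ball of phase $0$ and radius $R$, surrounded by phase $1$. Let $T$ be the time after which $u>\frac12$ everywhere. Solving (7) for spheres gives

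$$T\sim\frac{\nu R^2}{2\tau(n-1)}\quad(\alpha<2,\ \beta<4),\qquad \log T\sim\frac{2R^{3/2}}{3c_0\sqrt{n-1}}\quad(\alpha=2\le\beta),$$

whereas $T=\infty$ for $\alpha>2$ and large $R$.

A formal balance, which is not used in the proof, explains (ii). Ahead of the interface $u\approx e^{-t}$, and near $u=0$ the equation reads $(\log u)_t\approx\sigma_0\Delta v-1$. A front of speed $V$ therefore needs a slope $|\nabla v|\approx Vt/\sigma_0$ at its foot. A curvature $\kappa/R$ supplies the slope $\sqrt{2\tau\kappa/R}$. Equating the two gives $V=c_0\sqrt{\kappa/R}\,/t$.

Part (iii) follows at once from Lemmas 1 and 4. The rest of this section proves (i) and (ii).

### 4.1 Barriers and balls

In the next lemma, $Q$ is the product of a closed ball and an interval $[s_1,s_2]$. The function $d(y,s)$ is smooth on $Q$, and its derivatives are taken in $y$ and $s$. The proof is in Appendix B.

**Lemma 6.** Suppose that $|\nabla d|=1$, $d_s\le c$ and $\Delta d\ge\kappa$ on $Q$, and that one of the following holds.

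(a) The scale is diffusive, $\alpha,\beta<4$, $\nu c<\tau\kappa$, and either $c\le0$ or $\alpha<2$.

(b) The scale is logarithmic, $\alpha=2$, $\kappa>0$, $c<c_0\sqrt\kappa$, and $0<3s_2<4s_1$.

Then for large $R$ there is a lower barrier $\underline u\le1-\eta_R$ on $Q$, with $\eta_R\asymp R^{-1/2}$. It equals $1-\eta_R$ where $d\ge C/R$, and it is less than $u_R$ where $d\le-C/R$.

(c) Suppose instead that the scale is logarithmic, $\alpha=2$, $0<\theta<1$, $\kappa>0$, and $t\ge R^{7/4}$ on $Q$. Assume

$$|\nabla d|\le1,\quad d_s\ge c>c_0\sqrt\kappa/\theta\quad\text{on }Q,\qquad |\nabla d|=1,\quad\Delta d\le\kappa\quad\text{on }\{d\ge0\}.$$

Then for large $R$ there is an upper barrier $\bar v>e^{-2\theta t}$. It tends to zero uniformly on $\{d\le0\}$ and equals $\ell$ where $d\ge\delta/R$. Here $s_1,s_2,d$ may depend on $R$, provided $\Delta d$ stays bounded and $s_2$ stays in a compact subset of $(0,\infty)$.

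For $i=0,1$, let $\Omega^i$ be the open set of points $(y,s)$, $s>0$, that have a neighbourhood on which $u_R\to i$ uniformly. Apply Lemma 2 from a slightly earlier value of $s$. On compact subsets of $\Omega^0$ and for large $R$, we get

$$u_R\le e^{-c'R^2}\ \ \text{(diffusive scale)},\qquad u_R\le e^{-\theta t}\ \ \text{(logarithmic scale, any }\theta<1).\tag{8}$$

The same bounds hold for $1-u_R$ in $\Omega^1$.

**Lemma 7.** There is $c_*>0$ with the following property. Let $0<r\le1$. Suppose either that $\bar B(y_0,r)\times\{s_1\}\subset\Omega^0$, or that $s_1=0$ and $u_0<\frac12$ on $\bar B(y_0,r)$. Then

$$B(y_0,r/8)\times(s_1,s_1+c_*r^2)\subset\Omega^0 .$$

If $G$ vanishes on $(0,\infty)$, the time interval can be replaced by $(s_1,\infty)$.

*Proof.* Let $t_0$ be the time corresponding to $s_1$, with $t_0=0$ if $s_1=0$. If $\alpha>2$, Lemmas 1 and 4 give the result. For any $\alpha$, Lemmas 1 and 3 give

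$$u_R\le Ce^{-c'(t-t_0)}\quad\text{on }B(Ry_0,\tfrac58rR),\qquad 0\le t-t_0\le c_*r^2R^2.\tag{9}$$

This settles the case $\alpha<2$.

Let $\alpha=2$. Suppose that $u_R(\cdot,t_1)\le e^{-3t_1/4}$ on $B(Ry_0,rR/2)$, where $R^{7/4}\le t_1\le\exp(CR^{3/2})$. Choose a smooth convex nondecreasing function $\Theta$, constant near zero, with $\Theta(\rho)=\rho$ for $\rho\ge r/16$. Apply Lemma 6(c) on this ball with

$$d=\Theta(|y-y_0|)-\frac r4+cR^{-3/2}\log\frac t{t_1},\qquad\theta=\frac12,\quad\kappa=\frac{8(n-1)}r,\quad c=3c_0\sqrt\kappa,$$

until the last term of $d$ reaches $r/8$. The barrier lies above the solution at $t_1$, and it equals $\ell$ on the lateral boundary. Hence $u_R\to0$ uniformly on $B(Ry_0,rR/8)$ for

$$t_1\le t\le t_1\exp\big(c_*(rR)^{3/2}\big).$$

On the logarithmic scale with $s_1>0$, the supposition holds at $t_1=t_0$ by (8). In the other cases, move the time origin to $t_0$. It then holds at $t_1=R^{7/4}$, by (9) and Lemma 2. The resulting time interval gives the claim on the logarithmic scale, since $r^{3/2}\ge r^2$. On the diffusive scale it covers every fixed $s>s_1$. ∎

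### 4.2 The geometric limit

The right-hand side of (7) is geometric, degenerate elliptic, and continuous for $\nabla\varphi\ne0$. It tends to zero as $(\nabla\varphi,\nabla^2\varphi)\to0$. We use three standard facts about such equations.

- Bounded periodic semicontinuous sub- and supersolutions that are ordered at $s=0$ remain ordered [19, 20].
- A continuous solution exists, and continuous nondecreasing functions of it are again solutions [19].
- To verify that a function is a supersolution, it suffices to consider test functions $\psi$ with $\nabla\psi\ne0$, and test functions with $\nabla\psi=0$ and $\nabla^2\psi=0$. For the latter the requirement is $\psi_s\ge0$ [21; 22, §2.2].

We claim that $\chi=\mathbf 1_{\Omega^1}$ is a supersolution of (7). Let $\chi-\psi$ have a strict local minimum, equal to zero, at $(y_0,s_0)$. If this point lies in $\Omega^1$, then $\nabla\psi=0$ and $\psi_s=0$, and there is nothing to prove.

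Suppose that $(y_0,s_0)\notin\Omega^1$. Near this point,

$$\{\psi\ge0\}\setminus\{(y_0,s_0)\}\subset\Omega^1.\tag{10}$$

We show that failure of the supersolution inequality forces $(y_0,s_0)\in\Omega^1$, a contradiction.

*Vanishing gradient.* Suppose $\nabla\psi=0$, $\nabla^2\psi=0$ and $\psi_s<0$. By (10), at time $s_0-h$ the set $\Omega^1$ contains a closed ball of radius $c'h^{1/3}$ about $y_0$. Since $h^{2/3}\gg h$ for small $h$, Lemma 7 for phase $1$ gives $(y_0,s_0)\in\Omega^1$.

*Nonvanishing gradient.* Let $d$ be the signed distance to $\{\psi(\cdot,s)=0\}$, positive where $\psi>0$. It is smooth near $(y_0,s_0)$, and the inequality fails exactly when $d_s<G(\Delta d)$ at that point.

If $d_s<0$ and $G$ vanishes on $(-\infty,0)$, then $(y_0,s_0-h)\in\Omega^1$ for small $h$. The last assertion of Lemma 7, for phase $1$, concludes the argument.

In the remaining cases we take a small cylinder $Q$ centred at $(y_0,s_0)$, on which one part of Lemma 6 applies.

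- If $d_s\ge0$, then $G(\Delta d)>0$. Part (a) applies with $\alpha<2$ on the diffusive scale, and part (b) applies on the logarithmic scale.
- If $d_s<0$ on the diffusive scale, then $\beta<2$ and $d_s<\min(0,\tau\Delta d/\nu)$. Part (a) applies with $c<0$.
- If $d_s<0$ on the logarithmic scale, then $\beta=2$ and $-d_s>c_1\sqrt{(\Delta d)_-}$. Part (c) applies to $1-u$ and $-d$, with $\theta$ close to $1$.

By (10) and compactness, there is $\rho>0$ such that $\Omega^1$ contains the part of the parabolic boundary of $Q$ where $d\ge-3\rho$. Build the barrier with $d+2\rho$ in place of $d$. On that part of the boundary, the solution and the barrier are strictly ordered by (8), used with an exponent larger than $\theta$ in the last case. On the rest of the boundary they are ordered by Lemma 6.

Comparison gives $u_R\to1$ uniformly on $Q\cap\{d\ge-\rho\}$. This set is a neighbourhood of $(y_0,s_0)$, which proves the claim.

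By Lemma 7, the lower semicontinuous extension of $\chi$ to $s=0$ equals $1$ on $\{u_0>\frac12\}$. Comparison with the solution $\min\{1,(\varphi-\gamma)_+/\gamma\}$ shows that $\{\varphi>\gamma,\ s>0\}\subset\Omega^1$ for every $\gamma>0$. Exchanging the phases gives $\{\varphi<0,\ s>0\}\subset\Omega^0$. This proves Theorem 3. ∎

## 5. Conclusions

We have proved that the degenerate Allen–Cahn dynamics creates permanent alternating compacton profiles. We have also found that compactons are not its only limiting fronts: when both exponents exceed $2$, a front can remain compressed forever. The capillary stiffness of [4, 5] has $\alpha+\beta=4$, so compressed fronts never occur in the limit of its Neumann problem.

In higher dimension, a phase with exponent above $2$ cannot be invaded, and a phase with exponent $2$ is invaded only in logarithmic time. For the capillary stiffness with $\cos\vartheta\ne0$, the limit is a one-sided mean curvature flow. For quadratic stiffness, the lifetime of a droplet is exponential in $R^{3/2}$.

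Several cases are not covered. We have not treated data that reach a pure phase in the interior, Dirichlet data that are not gentle, or uniqueness for the degenerate Dirichlet problem. Theorem 3 gives no velocity law when one exponent is below $2$ and the other is at least $4$.

## Appendix A. Barriers near a pure phase

**Proof of Lemma 1.** Let $Y'=-f(Y)$ with $Y(0)=\Phi(\frac12-\frac\gamma2)$. Since $Y\to0$, we can fix $T$ with $Y(T)\le\Phi(\eta)/2$. If $K>\operatorname{Lip}f+2n\max\varepsilon$, then

$$\bar v=Y(t)+\ell L^{-2}e^{Kt}(1+|x|^2)$$

is an upper barrier for (2). It exceeds $v$ initially and exceeds $\ell$ on $\partial B_L$. For large $L$ we have $\bar v(0,T)\le\Phi(\eta)$. ∎

**Proof of Lemma 2.** Put $Z=\gamma\big(e^{-\mu(t-t_1)}+|x|^2\big)$ with $\mu=\theta\alpha/2$. By (4), for small $\gamma$,

$$\varepsilon\Delta Z+B(|\nabla Z|^2-1)<-\mu Z\le Z_t\qquad\text{on }B_1.$$

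Choose $\eta$ so that $u\le\eta$ implies $z<\gamma$. Comparison gives $z(0,t)\le\gamma e^{-\mu(t-t_1)}$. Since $u\le Cz^{2/\alpha}$, the claim follows for small $\gamma$. ∎

**Proof of Lemma 3.** By (4), $\varepsilon\le C_1z^2$ everywhere, and $B\ge\alpha z/4$ for $z\le z_1$. Put $\mu=\alpha/16$. Choose a smooth convex function $F$ and a number $M\ge2$ such that

$$F=1\text{ on }(-\infty,0],\qquad 0<F''\le\min\Big(\frac12,\frac{\mu}{2C_1}\Big)\text{ on }(0,M),\qquad F'=1\text{ on }[M,\infty).$$

Set $m(t)=2he^{-\mu t}$ and $Z=mF(X)$, where $X=(|x|-\rho(t))/m$ and

$$\rho(0)=r-(2M+2)h,\qquad -\rho'=K_1m+\frac{2(n-1)\max\varepsilon}{r}.$$

As long as $\rho\ge r/2$, the last term absorbs the curvature contribution to $\varepsilon\Delta Z$. Convexity gives $F-XF'\le1$. Hence $Z$ is an upper barrier for (3) provided

$$K_1F'>\mu+C_1F^2F''-m^{-1}B(Z)(1-F'^2).\tag{11}$$

Take $h_0$ so small that $2(M+1)h_0\le z_1$. For $X\le1$ we have $1\le F\le2$ and $F'\le\frac12$. The right-hand side of (11) is then at most $F(\mu+\mu-3\mu)<0$.

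For $X\ge1$ the right-hand side is bounded above, because $B\ge0$ for $X\le M$ and the last two terms vanish for $X\ge M$. There $F'\ge F'(1)>0$, so (11) holds for large $K_1$.

Since $F\ge1+(X-M)_+$, we have

$$Z\ge m+(|x|-r+2h)_+.\tag{12}$$

Thus $Z>z$ initially. Comparison gives $z\le m$ for $|x|\le\rho(t)$, which is the claim.

The lemma also holds under (D), for either phase. At an endpoint where $z=0$ we have $z<Z$. At an endpoint where $z=\delta$, the hypothesis and (12) give $Z>\delta$ at all times. ∎

**Proof of Lemma 4.** Put $p=2\alpha/(\alpha+2)\in(1,2)$ and $k=(p-1)/2$. By (4), $\varepsilon\le Cv^p$.

Choose a smooth function $\psi$ on $\bar B_r$ as follows. On $r'\le|x|\le r$ it is an increasing affine function of $-|x|^{-n}$, going from $-1$ to $1$. Inside $B_{r'}$ it is less than $-1$. Then $\Delta\psi\le0$ wherever $\psi\ge-1$.

Define

$$m=m_0e^{-t/4},\qquad \rho(t)=K\int_0^tm^k,\qquad X=\frac{\psi+\rho}{m^{1+k}},\qquad \bar v=mF(X),$$

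where now $F(X)=1+\log(1+e^X)$. We fix $K$ first and then take $m_0$ small. In particular $\rho<1$ for all $t$.

The elementary bound $F-(1+k)XF'\le3$ gives

$$\bar v_t\ge KF'-\tfrac34m .$$

Next, $F^pF''\le CF'$. Wherever $\Delta\psi>0$ we have $X<0$, and hence $F\le2$. Therefore

$$\varepsilon\Delta\bar v\le Cm^pF^p\big(m^{-1-2k}F''|\nabla\psi|^2+m^{-k}F'(\Delta\psi)_+\big)\le C_2F',$$

with $C_2$ independent of $K$ and $m_0$. Consequently

$$\mathcal M\bar v\ge(K-C_2)F'-\tfrac34m+f(\bar v).$$

By (4) there is $v_1>0$ with $f(v)\ge v$ for $v\le v_1$. Where $\bar v\le v_1$ we have $f(\bar v)>m$. Where $\bar v>v_1$ we have $F'\ge\frac12$, provided $2m_0\le v_1$. Thus $\mathcal M\bar v>0$ if $K>C_2+2\max|f|+2$.

On $\partial B_r$ we have $\bar v\ge m_0^{-k}>\ell$. Initially $\bar v>m_0$, so we choose $\eta=\Phi^{-1}(m_0)$. Comparison gives $v\le2m$ on $B_{r'}$. ∎

## Appendix B. Barriers across an interface

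### B.1 Perturbed compactons

Given $\zeta\in C[0,1]\cap C^1(0,1)$, define $P$ and an increasing profile $U$ by

$$P^2=P_0^2+\frac{2\zeta}R,\qquad\sigma(U)U'=P(U).$$

Wherever $P$ is defined, $|P-P_0|\le CR^{-1/2}$. If $|\nabla d|=1$, direct substitution of $v=\Phi(U(Rd))$ gives

$$\frac R\sigma\,\mathcal Mv=\frac P\sigma R^2\partial_td-\sigma P\Delta d-\zeta' .\tag{13}$$

Here $R^2\partial_td$ equals $d_s$ on the diffusive scale and $\sqrt R\,d_s/t$ on the logarithmic scale. We use two kinds of profile.

*Upper profiles.* If $\zeta>0$, then $P\ge P_0$. The profile reaches $1$ within a distance $\delta$, and we continue it by $1$.

*Lower profiles.* Suppose $\zeta(0)>0>\zeta(1)$ and $\zeta'(u)=o(1/(1-u))$ as $u\to1$. For large $R$, the first zero of $P$ is $1-\eta_R$, with $\eta_R\asymp R^{-1/2}$.

In a fixed neighbourhood of $1$, and for $u\le1-\eta_R$, we have $(P^2)'=2W'+2\zeta'/R\le-(1-u)$. Hence

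$$P^2\ge\tfrac12\big((1-u)^2-\eta_R^2\big)$$

there. Outside that neighbourhood $P\ge P_0/2$. The width $\int\sigma/P$ is therefore bounded uniformly in $R$.

The profile reaches $1-\eta_R$ with zero slope, and we continue it by this constant. The constant is a strict subsolution, because $W'(1-\eta_R)<0$.

**Proof of Lemma 6(a).** The function $k=cP_0/\sigma-\kappa\sigma P_0$ has integral $\nu c-\tau\kappa<0$. Choose $\gamma>0$ and a continuous function $j\ge0$ on $(0,1)$ with

$$j=\frac{c_+}\sigma\ \text{ near }0,\qquad j=\frac{|c|P_0}\sigma\ \text{ near }1,\qquad\int_0^1(k+\gamma+j)<0 .$$

This is possible because $\beta<4$, and because $\alpha<2$ when $c>0$. Let $\zeta'=k+\gamma+j$, and choose the additive constant so that $\zeta(0)>0>\zeta(1)$. Since $\beta<4$, this defines a lower profile. Normalize it by $U(0)=0$ and extend it by zero to the left.

The right-hand side of (13) is at most

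$$\frac{c(P-P_0)}\sigma-j-\kappa\sigma(P-P_0)-\gamma .$$

Near $0$ we have $0\le P-P_0\le1$, and near $1$ we have $0\le P_0-P\le P_0$. In both regions the first term is at most $j$. Elsewhere it is $O(R^{-1/2})$. The third term is $O(R^{-1/2})$ everywhere. Thus $U(Rd)$ is the required barrier. ∎

### B.2 The critical boundary layer

Let $\alpha=2$. Fix $\theta,p>0$ and $\gamma\in(0,1)$, and let $\Lambda$ solve

$$\Lambda'=\log\Lambda,\qquad\Lambda(0)=1+\gamma .$$

This function is increasing and convex on $\mathbb R$, it is larger than $1$, and $\Lambda''=\Lambda'/\Lambda$. For $X\le0$, convexity gives $|X|\Lambda'\le\gamma$. For $X\ge0$ we have $X\Lambda'\le C\Lambda$, since $X=\int_{1+\gamma}^\Lambda dw/\log w$.

Define

$$m=e^{-2\theta t},\qquad S=\frac p{2\theta\sqrt R\,t},\qquad X=\frac{Sr}m,\qquad V(r,t)=m\Lambda(X).$$

Differentiation gives

$$V_r=\frac p{\sqrt R}\Big(1+\frac{\log V}{2\theta t}\Big),\qquad V_{rr}=\frac{SV_r}V,\qquad V_t=-2\theta V+\Big(2\theta-\frac1t\Big)mX\Lambda' .\tag{14}$$

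In particular, for large $t$,

$$|V_t|\le CV,\qquad V_t\ge-2\theta(1+\gamma)V .\tag{15}$$

Let $t_i=\exp(R^{3/2}s_i)$. Put $v_*=t_2^{-3/2}$ and $u_*=\Phi^{-1}(v_*)\asymp t_2^{-3/4}$. Since $t\ge R^{7/4}$, we have $|\log v_*|=o(t)$. Also $R^Nv_*t\to0$ for every $N$, uniformly for $t\le t_2$.

Define $r_*(t)$ by $V(r_*,t)=v_*$. At this point, (14) and (15) give

$$V_r=\frac{p+o(1)}{\sqrt R},\qquad |r_*|+|r_*'|\le C\sqrt R\,v_* .$$

The barrier is

$$v=\begin{cases}V(Rd+r_*(t),t),&d\le0,\\ \Phi(U(Rd)),&d\ge0,\end{cases}$$

where $U$ is a profile from B.1, normalized by $U(0)=u_*$. At $d=0$ the inner and outer slopes are, respectively,

$$\frac{p+o(1)}{\sqrt R}\qquad\text{and}\qquad\frac{\sqrt{2\zeta(0)}+o(1)}{\sqrt R}.\tag{16}$$

In the inner region $v\le v_*$, so $\varepsilon=(2\sigma_0+o(1))v$ and $f=(2+o(1))v$. Both $r_*'$ and $\varepsilon\Delta d/R$ are $o(1/(\sqrt R\,t))$. Substituting (14) into (2) therefore yields

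$$\mathcal Mv=\frac{V_r}{\sqrt R\,t}\Big[d_s-\frac{\sigma_0p}\theta|\nabla d|^2+o(1)\Big]+V_t+f(v).\tag{17}$$

Recall that $c_0=\sigma_0\sqrt{2\tau}$.

**Proof of Lemma 6(c).** Choose $\gamma$ and $p$ with

$$\theta(1+\gamma)<1,\qquad\sqrt{2(\tau\kappa+2\gamma)}<p<\frac{\theta c}{\sigma_0}.$$

Use the upper profile with $\zeta(u)=\gamma+\int_u^1(\kappa\sigma P_0+\gamma)$, so that $\zeta(0)=\tau\kappa+2\gamma$.

In the outer region, $d_s>0$ and (13) give

$$\frac R\sigma\mathcal Mv\ge\gamma-\kappa\sigma(P-P_0)>0.$$

In the inner region, the bracket in (17) is positive, and $V_t+f(v)>0$ by (15). By (16) the corner is concave. We thus have an upper barrier. It is larger than $m$ everywhere, at most $v_*$ on $\{d\le0\}$, and equal to $\ell$ where $Rd\ge\delta$. ∎

**Proof of Lemma 6(b).** Choose $\theta>1$, $\gamma$ and $p>0$ with

$$\frac{\theta c}{\sigma_0}<p<\sqrt{2(\tau\kappa-2\gamma)}.$$

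Use the lower profile with $\zeta(u)=-\gamma+\int_u^1(\kappa\sigma P_0-\gamma)$, so that $\zeta(0)=\tau\kappa-2\gamma$. By (16) the corner is convex.

On $[u_*,1-\eta_R]$ we have $\sigma\ge c't_2^{-3/4}$. Hence (13) gives

$$\frac R\sigma\mathcal Mv\le C\sqrt R\,\frac{t_2^{3/4}}{t_1}+CR^{-1/2}-\gamma.$$

This is negative for large $R$, because $3s_2<4s_1$.

In the inner region, (5) shows that contact with the solution can occur only where $v\ge c'e^{-2t}$. Since $\theta>1$, (14) gives $V_r\ge c'R^{-1/2}$ there. The first term of (17) is then at most $-c'/(Rt)$. The remaining terms are $O(v_*)=o(1/(Rt))$. Thus $v$ is a lower barrier.

Finally, where $Rd\le-1$ we have $X<0$, so $v\le2e^{-2\theta t}<\Phi(u_R)$ by (5). ∎
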